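\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\hf}{\tfrac12}
\newcommand{\les}{\lesssim}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Limits of Zakharov systems in $L^2$]{On the subsonic and classical limits of one dimensional Zakharov systems in $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that solutions of the one dimensional Zakharov system converge to the solution of the focusing cubic Schr\"odinger equation as the sound speed tends to infinity, for arbitrary data in $L^2\oplus H^{-1/2}$. The convergence is strong in $L^2$ and holds on every bounded time interval. Such data may have infinite energy, and their resonant interactions are not perturbative. We control them by a family of almost conserved quantities of Manley--Rowe type and by Morawetz estimates along the sound characteristics. We also prove that the quantum Zakharov system converges to the classical one in the same space.
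\end{abstract}

\maketitle

\section{Introduction}

With sound speed $\lambda\ge1$ and quantum parameter $0\le\varepsilon\le1$, the Zakharov equations on the line are
\begin{subequations}\label{Z}
\begin{align}
&iE_t+E_{xx}-\varepsilon^2E_{xxxx}=nE,\\
&\lambda^{-2}n_{tt}-n_{xx}+\varepsilon^2n_{xxxx}=(|E|^2)_{xx},\\
&E(0)=E_0,\qquad n(0)=n_0,\qquad n_t(0)=-\lambda\,\partial_xv_0 .
\end{align}
\end{subequations}
Here $E$ is the complex envelope of a Langmuir wave, $n$ is the real ion density fluctuation and $v_0$ is the real initial ion velocity. The classical limit $\varepsilon\to0$ leads to Zakharov's original system~\cite{Za}. In the further subsonic limit $\lambda\to\infty$ one expects $n=-|E|^2$, that is,
\begin{equation}\label{NLS}
iE_t+E_{xx}+|E|^2E=0,\qquad E(0)=E_0 .
\end{equation}

Our purpose is to justify both limits for $E_0\in L^2$. For such data \eqref{NLS} has a unique solution in $C(\R;L^2)\cap L^4_{\rm loc}L^\infty$~\cite{Ts}. For $\varepsilon=0$ and fixed $\lambda$, Ginibre, Tsutsumi and Velo~\cite{GTV} proved local well-posedness of \eqref{Z} in a range of Sobolev spaces whose lowest point is $(E,n)\in L^2\oplus H^{-1/2}$; see~\cite{Ho} for ill-posedness outside this range. Colliander, Holmer and Tzirakis~\cite{CHT} proved global well-posedness in that space. The $L^2$ norm of $E$ is conserved, and $H^\infty$ data give $H^\infty$ solutions.

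The subsonic limit was justified for smooth data in~\cite{SW,AA,OT,KPV}; see~\cite{JSW} for recent work on rates. To our knowledge the lowest regularity reached so far is the energy space $H^1\oplus L^2$, by Masmoudi and Nakanishi~\cite{MN1,MN2}, who work in three dimensions. The classical limit was proved for regular data in~\cite{GZG,FKSW}. Jiang, Lin and Shao~\cite{JLS} developed a low regularity theory for $\varepsilon>0$ and posed the classical limit at low regularity as a problem. Global solutions with $E_0\in L^2$ and $\varepsilon>0$ were obtained in~\cite{CFW}.

The main result is the following.

\begin{thm}\label{T1}
Let $\varepsilon=0$. Suppose that, as $\lambda\to\infty$, $E_0^\lambda\to E_0$ in $L^2(\R)$ and the real distributions $n_0^\lambda,v_0^\lambda\in H^{-1/2}(\R)$ satisfy
\begin{equation}\label{hyp}
\int\frac{|\widehat n_0^\lambda(\xi)|^2+|\widehat v_0^\lambda(\xi)|^2}{\lambda+|\xi|}\,d\xi\longrightarrow0 .
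\end{equation}
Let $(E^\lambda,n^\lambda)$ solve \eqref{Z} and let $E$ solve \eqref{NLS}. Then for every $T>0$
\[
\sup_{|t|\le T}\|E^\lambda(t)-E(t)\|_{L^2}\longrightarrow0 ,
\]
and $n^\lambda\to-|E|^2$ in the sense of distributions.
\end{thm}

The second result treats the problem of~\cite{JLS} in the same space.

\begin{thm}\label{T2}
Let $\lambda=1$, $E_0\in L^2$, $n_0,v_0\in H^{-1/2}$ and $T>0$. For small $\varepsilon$ the solution $(E^\varepsilon,n^\varepsilon)$ of \eqref{Z} exists on $[-T,T]$. As $\varepsilon\to0$ it converges in $C([-T,T];L^2\oplus H^{-1/2})$ to the solution with $\varepsilon=0$.
\end{thm}

\begin{rem}
Condition \eqref{hyp} holds for all fixed data in $H^{-1/2}$, and for data with $L^2$ norm $o(\lambda^{1/2})$. No smallness, decay or compatibility condition is imposed on fixed data. The two limits are taken one after the other, and we do not study the joint limit.
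\end{rem}

Theorem~\ref{T2} follows from one uniform trilinear estimate. Theorem~\ref{T1} is harder. Two Langmuir waves with frequencies $\xi_1+\xi_2=\pm\lambda$ resonate with a sound wave. For $L^2$ data the iteration of~\cite{GTV} then gives time steps of order $\lambda^{-1}$, and the bound of~\cite{CHT} grows like $e^{C\lambda}$.

The key observation is that each sound mode belongs to exactly one resonant triple, because the dispersion relation is convex. Hence every weight $F(\xi)$ on the Langmuir spectrum can be completed to a quantity conserved by all resonant triples. Step functions $F$ bound the sound in each frequency window. Localized versions give Morawetz estimates. Langmuir waves which travel at the sound speed need a special multiplier, modelled on the third order conservation law of the Yajima--Oikawa system~\cite{YO}. These estimates give no uniform Strichartz bound, so we also prove a stability lemma for \eqref{NLS} which requires only a bound on the mass.

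Several of the tools have earlier sources. Invariants of resonant triples go back to Manley and Rowe~\cite{MR}. A modified energy localized near the resonant frequency was used in~\cite{MN1}, and local smoothing in~\cite{KPV}. Correction terms for frequency weighted densities follow~\cite{CKSTT,KT}. Their combination with unit frequency cells and with the interaction identities of~\cite{PV} follows Ifrim and Tataru~\cite{IT}. The modulation argument in Section~7 is in the spirit of~\cite{MV}.

Section 2 derives the conservation laws. Section 3 reduces the theorems to three key lemmas, and Section 4 proves the theorems from them. The first key lemma is proved in Sections 5 and 6, the second in Section 7 and the third in Section 8.

{\bf Notation.} We write $\lr\xi=(1+\xi^2)^{1/2}$, $D=-i\partial_x$, $L=i\partial_t+\partial_x^2$, $\D_s=\partial_t+s\partial_x$ and $\D_\pm=\D_{\pm1}$. The inner product is $\lr{f,g}=\int f\bar g$, and $\|f\|_p$ is the norm of $L^p_x$. Given a time interval $I$, $\|f\|$ is the norm of $L^2(I\times\R)$ and $\|f\|_w=\|wf\|$. The constants in $\les$ and $O(\cdot)$ never depend on $\lambda,\varepsilon$, or on the parameters $m,a,\gamma$ below.

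\section{Conservation law}

Let $\varepsilon=0$. Put $u(t,x)=\lambda^{-1}E(\lambda^{-2}t,\lambda^{-1}x)$, and rescale $n$ in the same way with the factor $\lambda^{-2}$. The system becomes
\begin{equation}\label{S}
Lu=nu,\qquad \D_\pm n_\pm=\mp\hf\rho_x,\qquad n=n_++n_-,\quad\rho=|u|^2,
\end{equation}
where $n_\pm(0)$ is the rescaling of $\hf(n_0\pm v_0)$.

For a symbol $p(\xi_1,\xi_2)$ set $\kappa=\xi_1-\xi_2$, $\sigma=\xi_1+\xi_2$ and
\[
\{p\}=(2\pi)^{-2}\iint p\;\overline{\widehat u(\xi_1)}\,\widehat u(\xi_2)\,e^{-i\kappa x}\,d\xi_1d\xi_2 .
\]
A prime on a multilinear expression in $u$ denotes the sum of the terms obtained by replacing one $u$ with $-inu$. Then
\begin{equation}\label{calc}
\partial_x\{p\}=\{-i\kappa p\},\qquad \D_s\{p\}=\{i\kappa(\sigma-s)p\}+\{p\}' .
\end{equation}

We call a real function $F$ \emph{admissible} if it is bounded together with all its derivatives, and agrees with a single polynomial of degree at most $3$ on both intervals $|\xi\mp\hf|\le\frac1{10}$. All families of such functions used below have uniform bounds. Define
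\[
h(\kappa,\sigma)=\frac{F(\xi_1)-F(\xi_2)}{\kappa},\quad G_\pm(\kappa)=\pm h(\kappa,\pm1),\quad B_\pm=\frac{h(\kappa,\sigma)-h(\kappa,\pm1)}{\sigma\mp1}.
\]
These symbols are smooth and even in $\kappa$. They and their derivatives satisfy
\begin{equation}\label{symb}
|G_\pm|\les\lr\kappa^{-1},\qquad |B_\pm|\les\lr\kappa^{-1}\lr\sigma^{-1}.
\end{equation}
We write $F,G_\pm$ also for the Fourier multipliers. For $s\in\R$ put
\begin{align*}
\mathfrak e&=\re(\bar uFu)+\sum_\pm n_\pm G_\pm n_\pm,\\
\mathfrak j&=\big\{\hf(F(\xi_1)+F(\xi_2))(\sigma-s)\big\}+\sum_\pm(\pm1-s)\,n_\pm G_\pm n_\pm .
\end{align*}

\begin{lem}\label{Lid}
Let $\chi=\chi(x-st)$ be smooth, real and bounded, with $\chi_x=w^2$. For smooth solutions of \eqref{S},
\begin{multline*}
\frac d{dt}\int\chi\Big(\mathfrak e+\sum_\pm n_\pm\{B_\pm\}\Big)=\int w^2\mathfrak j+\im\lr{nu,[F,\chi]u}+\cM(n_+,n_-)\\
+\sum_\pm\int\chi n_\pm\{B_\pm\}'-\frac12\int\chi\rho_x\{B_+-B_-\},
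\end{multline*}
where
\[
\cM(n_+,n_-)=\sum_\pm\Big(\mp\hf\lr{\rho_x,[\chi,G_\pm]n_\pm}+(\pm1-s)\int w^2n_\pm\{B_\pm\}\Big).
\]
\end{lem}

\begin{proof}
The derivative of $\int\chi\mathfrak e$ consists of $\int w^2\mathfrak j$, the commutator terms, and
\[
2\im\lr{nu,\chi Fu}+\sum_\pm\mp\int\chi n_\pm G_\pm\rho_x=-\sum_\pm\int\chi n_\pm\{i\kappa(\sigma\mp1)B_\pm\}.
\]
Add $\sum_\pm\int\D_\pm(\chi n_\pm\{B_\pm\})$ and use \eqref{calc}.
\end{proof}

For $F=1,\xi,\xi^2$ and $\chi=1$ the same formula gives the conservation of mass, momentum and energy.

\section{Reduction}

\subsection*{Cells}
Fix $d=10^{-2}$ and $\delta=10^{-20}$. The indices $j,k,l$ run over $\delta\mathbb Z$. Take a smooth partition of unity $p_j(\xi)=p_0(\xi-j)$, with $p_0$ even and supported in $[-\delta,\delta]$, and write $f_j=P_jf=p_j(D)f$. In a nonzero multilinear term the indices obey the convolution relation up to $O(\delta)$. We suppress these finitely many shifts in sums.

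Let $f^*(x)=\sup_z\lr z^{-2}|f(x+z)|$. If the spectrum of $f$ lies in an interval of bounded length, then $(f^*)^2\les\lr\cdot^{-4}*|f|^2$. We use the following rule throughout. A multilinear multiplier whose symbol is $O(K)$, with derivatives, near the cells on which it acts is bounded pointwise by $CK$ times the product of the starred factors. This holds because its kernel decays rapidly. We also put
\[
\varrho=\sum_j(u_j^*)^2\les\lr\cdot^{-4}*\rho .
\]

\subsection*{Weights}
Fix $w_1\approx\lr x^{-2}$ with $|w_1^{(i)}|\les w_1$, $\int w_1^2=1$ and spectrum in $[-\delta/2,\delta/2]$. A \emph{weight of speed $s$ and scale $\ell\ge1$} is
\[
w=\ell^{-1/2}w_1\big((x-st-y)/\ell\big),\qquad\chi=\int_{-\infty}^xw^2 .
\]
All estimates are uniform in the center $y$. Note that $\|f_j^*\|_w\les\|f_j\|_w$.

\subsection*{The key lemmas}
Let $n^0_\pm(t,x)=n_\pm(0,x\mp t)$ and $n^1_\pm=n_\pm-n_\pm^0$. Given $m$, define
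\begin{multline*}
\A(t)=\int\min(1,\xi^2)|\widehat u|^2d\xi+\sup_{\pm,k}\frac{\|n_{\pm,k}\|_2^2}{\lr k}\\
+\frac1m\max_{0\le i\le25}m^{i/25}\sup_{\pm,\ |k|>4^{-i}d}\|n^1_{\pm,k}\|_\infty^2 .
\end{multline*}

\begin{lem}\label{K1}
There is $\gamma>0$ with the following property. Let $(u,n_\pm)$ be an $H^\infty$ solution of \eqref{S}, let $I=[t_0,t_1]$, and suppose
\begin{gather*}
\|u\|_2^2\le m,\qquad m^{1.01}\le a\le\gamma m,\qquad |I|\le\gamma m^{-2},\\
\|n_\pm(0)\|_{H^{-1/2}}^2\le am,\qquad\A(t_0)\le a .
\end{gather*}
Then:
\begin{enumerate}
\item[(i)] $\A\les a$ on $I$, and $\sup_y\int_I\varrho(t,y\pm t)\,dt\les\sqrt{a/m}$.
\item[(ii)] $\|(nu)_j\|^2\les a\lr j$ for $|j|\ge1$.
\item[(iii)] For weights of speed $0$ and scale $1/m$, we have $\sum_{|j|\ge1}\|u_j\|_w^2\les m\log\frac1m$ and
\[
\sum_{\pm,\,|j|\le10}\big(\|\partial_xu_j\|_w^2+\|n_{\pm,j}\|_w^2\big)+\sup_{|j|\ge1}\lr j\|u_j\|_w^2\les\sqrt{am}.
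\]
\end{enumerate}
\end{lem}

Under these hypotheses we write
\[
\sum_\pm\|n^0_{\pm,k}\|_2^2=am\lr ke_k^2,\qquad N_k=1+\lr k^{1/2}e_k,\qquad\sum_ke_k^2\les1.
\]
If $\A\le A$ with $a\le A\le m$, then Bernstein's inequality and $\|f\|_\infty^2\le2\|f\|_2\|f_x\|_2$ give
\begin{equation}\label{pt}
|\rho_k|\les\varrho\les\sqrt{Am},\qquad |n_{\pm,k}|\les\begin{cases}\sqrt A,&|k|\le d,\\ \sqrt{Am}\,N_k,&|k|>d.\end{cases}
\end{equation}

\begin{lem}\label{K2}
Let $W^\lambda\in C^1([0,T];H^\infty)$ satisfy $LW^\lambda+|W^\lambda|^2W^\lambda=f^\lambda+\partial_xg^\lambda$. Suppose that $W^\lambda(0)\to E_0$ in $L^2$, that $\limsup_\lambda\sup_t\|W^\lambda(t)\|_2\le\|E_0\|_2$, and that
\[
\sup_y\big(\|f^\lambda\|_{L^1([0,T]\times[y,y+1])}+\|g^\lambda\|_{L^2([0,T]\times[y,y+1])}\big)\to0 .
\]
Then $W^\lambda$ converges in $C([0,T];L^2)$ to the solution of \eqref{NLS}.
\end{lem}

For the quantum system put $\phi_\varepsilon=\xi^2+\varepsilon^2\xi^4$ and $\omega_\varepsilon=\xi\lr{\varepsilon\xi}$. Let $X^b$ and $Y^b_\pm$ be the $L^2_{\tau,\xi}$ spaces with Fourier weights $\lr{\tau+\phi_\varepsilon}^b$ and $\lr\xi^{-1/2}\lr{\tau\pm\omega_\varepsilon}^b$.

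\begin{lem}\label{K3}
For $b=0.45$, uniformly in $0\le\varepsilon\le1$,
\[
\Big|\iint\bar n\,E_1\overline{E_2}\Big|\les\|n\|_{Y_\pm^b}\|E_1\|_{X^b}\|E_2\|_{X^b}.
\]
\end{lem}

\section{Proof of Theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
By time reversal we consider $t\ge0$. By continuous dependence for each fixed $\lambda$, we may assume that the data are in $H^\infty$.

Rescale as in Section 2, so that $\|u\|_2^2\le m=C_0/\lambda$. By \eqref{hyp} and the convergence of $E_0^\lambda$, there is $a=o(m)$ with $a\ge m^{1.01}$, $\A(0)\le a$ and $\|n_\pm(0)\|^2_{H^{-1/2}}\le am$. The interval $I=[0,\lambda^2T]$ is a union of a bounded number of intervals of length at most $\gamma m^{-2}$. We apply Lemma~\ref{K1} to these in turn, multiplying $a$ by a constant each time. For large $\lambda$, (i)--(iii) then hold on $I$, with constants depending on $T$ and $C_0$.

Let $w$ have speed $0$ and scale $1/m$, and put $\alpha=\sqrt{am}=o(m)$. Then $\varrho\les\alpha$ and $\iint w^2\varrho\les1$. Call $f+g_x$ \emph{negligible} if
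\[
\iint w^2|f|+\|g\|_w\les\alpha .
\]
Let $P=p(D)=\sum_{|j|\le d}P_j$ and $\nu=Pn$. Denote by $\zeta$ and $\xi$ the frequencies of $n$ and $u$.

\smallskip\noindent{\bf Step 1.} \emph{Removing high frequencies.}
The expression $P\big(n\sum_{|j|\le5}u_j\big)-\nu Pu$ has a smooth symbol, supported in $|\zeta|,|\xi|\le6$ and vanishing at the origin. Write this symbol as $(\zeta+\xi)r_1+\xi r_2$. The expression becomes $g_x+f$, where
\[
|g|\les\sum n_k^*u_j^*,\qquad |f|\les\sum n_k^*(\partial_xu_j)^*,
\]
with sums over $|j|,|k|\le10$. It is negligible by (iii).

Let $z$ be the sum over $\pm$ and $|j|>5$ of the bilinear expressions in $(n_\pm,u_j)$ with symbol $p(\zeta+\xi)/(\xi^2\pm\zeta-(\zeta+\xi)^2)$. The denominator is $\approx j^2$. By \eqref{pt}, $|z|+|z_x|\les\alpha\varrho^{1/2}$, and by \eqref{S},
\[
\Big|Lz-P\Big(n\sum_{|j|>5}u_j\Big)\Big|\les\sum_{|j|>5}j^{-2}\big(\alpha N_j(nu)_j^*+|j|\varrho u_j^*\big).
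\]
By (ii), $\iint w^2(nu)_j^*\les(m|I|a\lr j)^{1/2}\les\lr j^{1/2}$. By (iii), $\iint w^2\varrho u_j^*\les\alpha\lr j^{-1/2}$. So this error is negligible, as is $\nu z$. Thus, with $\tilde u=Pu-z$, the function $L\tilde u-\nu\tilde u$ is negligible.

\smallskip\noindent{\bf Step 2.} \emph{Gauge transform.}
Let $\varphi=\int_0^tP(n+\rho)\,dt'$. Solving the transport equations gives
\[
\varphi=\sum_\pm\int_0^t\Big(Pn^0_\pm(t',x)+\hf P\rho\big(t',x\mp(t-t')\big)\Big)dt'.
\]
By the Schwarz inequality and (i), $|\varphi|\les\sqrt{a/m}\to0$. Also $\varphi_x=-P(n_+-n_-)\big|_0^t$. Hence $\|\varphi_x\|_w^2\les\alpha$, by (iii) and $\|Pn_\pm(0)\|_w^2\les m|I|\,am$.

Put $W=e^{i\varphi}\tilde u$. Then $\sup_t\|W-u\|_2^2=o(m)$, and
\[
e^{-i\varphi}(LW+|W|^2W)=(L\tilde u-\nu\tilde u)+i(\varphi_x\tilde u)_x+i\varphi_x\tilde u_x-\varphi_x^2\tilde u+(|\tilde u|^2-P\rho)\tilde u .
\]
The three middle terms are negligible because $|\tilde u|^2+\|\tilde u_x\|_w^2\les\alpha$. The symbol of $|Pu|^2-P\rho$ vanishes at the origin, so
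\[
\big||\tilde u|^2-P\rho\big|\les\varrho^{1/2}\sum_{|j|\le10}(\partial_xu_j)^*+\sum_{|j|\ge1}(u_j^*)^2+\alpha\varrho .
\]
Thus the last term is negligible by (iii). Multiplication by $e^{i\varphi}$ preserves negligibility, by the bound on $\varphi_x$.

\smallskip\noindent{\bf Step 3.} \emph{Conclusion.}
We have shown that $LW+|W|^2W=f+g_x$ is negligible. Return to the original variables with $W^\lambda=\lambda W(\lambda^2t,\lambda x)$. The local norms of $f^\lambda$ and $g^\lambda$ in Lemma~\ref{K2} are $O(\alpha/m)=o(1)$, and $W^\lambda-E^\lambda\to0$ in $C([0,T];L^2)$. Lemma~\ref{K2} gives $E^\lambda\to E$.

Finally, $p(D/\lambda)(n^\lambda+|E^\lambda|^2)$ is the time derivative of a function which tends to $0$ uniformly. The rest of $n^\lambda$ has spectrum in $|\xi|\ge d\lambda$, and by (i) its $H^{-2}$ norm is at most a power of $\lambda$. Hence $n^\lambda\to-|E|^2$ as distributions.
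\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The system is equivalent to
\[
iE_t-\phi_\varepsilon(D)E=(n_++n_-)E,\qquad(\partial_t\pm i\omega_\varepsilon(D))n_\pm=\mp\hf\lr{\varepsilon D}^{-1}\partial_x|E|^2,
\]
with $n_\pm(0)=\hf(n_0\pm\lr{\varepsilon D}^{-1}v_0)$. These data converge in $\mathcal H=L^2\oplus H^{-1/2}\oplus H^{-1/2}$ as $\varepsilon\to0$.

By Lemma~\ref{K3} and duality, the nonlinearities are bounded from the spaces with exponent $0.45$ to those with exponent $-0.45$. On a time interval of length $t\le1$, the Duhamel operator maps exponent $-0.45$ to exponent $0.52$ with norm $O(t^{0.03})$ \cite[Lemma 2.1]{GTV}. The contraction principle therefore gives local solutions which are Lipschitz in the data and in an additional forcing from $L^2_t\mathcal H$. The existence time and the Lipschitz constant depend on the norms, but not on $\varepsilon$.

By~\cite{CHT}, the solution with $\varepsilon=0$ is within any given $\eta$ of an $H^\infty$ solution in $C([-T,T];\mathcal H)$. That smooth solution satisfies the $\varepsilon$-system with a forcing of size $O_\eta(\varepsilon^2)$. Iterate the local Lipschitz bound over a number of intervals independent of $\eta$ and $\varepsilon$. For small $\eta$ and then small $\varepsilon$, the solution of the $\varepsilon$-system exists on $[-T,T]$ and stays within $C\eta$ of the smooth one. Let $\eta\to0$.
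\end{proof}

\section{Langmuir wave vs sound wave}

In this section and the next we prove Lemma~\ref{K1}. A pair $(n_{\pm,k},u_j)$ is \emph{bad} if $|k|\le d$ and $|j\mp\hf|\le d$. Otherwise it is \emph{good}. Put
\begin{align*}
\nu_\pm&=\sum_{|k|\le d}n_{\pm,k},&V_\pm&=\sum_{|j\mp1/2|\le d}u_j,&\cR&=nu-\nu_+V_+-\nu_-V_-,\\
\mu_\pm&=\sum_{|k|\le4d}n_{\pm,k},&U_\pm&=\sum_{|j\mp1/2|\le4d}u_j .
\end{align*}
For $s=\pm1$ let $|f|_{s,y}^2=\int_I|f(t,y+st)|^2dt$, and define
\begin{gather*}
S_{s,j}=\sup_y|u_j|_{s,y},\qquad\Phi=\sup_{s,y}|\varrho^{1/2}|^2_{s,y},\\
\beta^2=\sum_{\pm,\,|k|\le d}\ \sup_z\sum_{|j\mp1/2|>d}\|n_{\pm,k}(\cdot+z)u_j\|^2 .
\end{gather*}

Let $A=\gamma^{-1/100}a$. By continuity in $t_1$ we may assume
\begin{equation}\label{boot}
\A\le A\ \text{ on }I,\qquad\beta^2\le a,\qquad\lr jS_{s,j}^2\le1,
\end{equation}
provided we improve each bound when $\gamma$ is small. Note that $m\le\gamma^{100}$, $A/m\le\gamma^{0.99}$ and $Am^2|I|\le\gamma^{0.99}a$. By \eqref{pt} and \eqref{boot} there is a sequence $b_j$ such that
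\begin{equation}\label{good}
\|n_{\pm,k}^*u_j^*\|\les N_kb_j\ \text{ for all good pairs},\qquad\sum_jb_j^2\les a .
\end{equation}
Finally let
\[
g_l^2=\lr l^{-1/2}+\sum_k\lr{l-k}^{-1}e_k^2,\qquad M_l=\lr l^{1/2}g_l .
\]
Then $\|g\|_{\ell^6}\les1$ and $1\le M_l\les\lr l^{1/2}$.

The first lemma sums good pairs, using that different cells oscillate at different rates in time. Let $h_l$ be the sum of the products $n_ku_j$ with $|k|>d$ and $|j+k-l|\le3\delta$. Let $\tilde h_l$ be the part of this sum with $|j|\ge10$.

\begin{lem}\label{Lorth}
We have $\|\cR_l\|\les\sqrt a\,M_l$ and $|h_l|_{s,y}^2\les(A\Phi+a)mM_l^2$. For $|k|\le d$ and $|l|\le1$ we have $\|n_{\pm,k}^*\tilde h_l^*\|^2\les Aam$.
\end{lem}

\begin{proof}
For $f_j\in H^1(I)$, real $\tau_j$ and $\Lambda_j\ge1$,
\begin{equation}\label{orth}
\int_I\Big|\sum_jf_j\Big|^2\les K\sum_j\Big(\int_I\big(|f_j|^2+\Lambda_j^{-2}|(i\partial_t-\tau_j)f_j|^2\big)+\Lambda_j^{-1}\sum_{\partial I}|f_j|^2\Big),
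\end{equation}
where $K=\sup_\tau\sum_j\lr{(\tau-\tau_j)/\Lambda_j}^{-2}$. To see this, extend $e^{i\tau_jt}f_j$ beyond $I$ with exponential decay at rate $\Lambda_j$, and use Plancherel's theorem and the Schwarz inequality.

We apply \eqref{orth} on the line $x=y+st$, where
\[
(i\D_s-j^2)u_j=O(\lr ju_j^*)+(nu)_j.
\]
Split $h_l=h_l^0+h_l^1$ according to $n=n^0+n^1$, and put $\Theta=\sup_l\|\cR_l\|/M_l$.

For $h^1_l$ we have $|n^1_k|+\lr k^{-1}|\D_sn^1_k|\les\sqrt{Am}$. Take $\tau_j=j^2$ and $\Lambda_j=\lr j+\lr l$, so that $K\les\lr l^{1/2}$. Allowing an extra factor $\omega$, we get
\begin{multline}\label{h1}
|\omega h_l^1|_{s,y}^2\les Am\lr l^{1/2}\sum_j\Big(\big|(|\omega|+|\D_s\omega|)u_j^*\big|_{s,y}^2\\
+\lr j^{-2}|\omega(nu)_j|_{s,y}^2+\sum_{\partial I}|\omega u_j|^2\Big).
\end{multline}

For the part of $h_l^0$ containing $n^0_\pm$, take $\tau_j=j^2+(\pm1-s)l$ and $\Lambda_j=\lr j$, so that $K\les1$. By Bernstein's inequality and \eqref{boot}, $|(nu)_j|^2_{s,y}\les1+\lr j\Theta^2$. So the square of the norm of this part on the line is
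\[
\les(1+\Theta^2)\sum_j\lr j^{-1}\sup_t\,(n^0_{\pm,l-j})^*(t,y+st)^2 .
\]
We either take the supremum in $y$, or choose $s=\pm1$ and integrate in $y$. Since $\sum_k\lr k\lr{l-k}^{-1}e_k^2\les M_l^2$, this gives
\begin{equation}\label{h0}
|h_l^0|_{s,y}^2+\|h_l^0\|^2\les(1+\Theta^2)\,am\,M_l^2 .
\end{equation}
Both \eqref{h1} and \eqref{h0} hold for $\tilde h_l$, with the sums restricted to $|j|\ge10$.

Now $\cR_l=P_l\big(h_l+\sum_\pm\nu_\pm(u-V_\pm)\big)$. Integrating \eqref{h1} in $y$ with $\omega=1$, we find
\[
\Theta^2\les Am(m|I|+\Theta^2+m)+am(1+\Theta^2)+\beta^2 .
\]
Hence $\Theta^2\les a$. The second claim follows from \eqref{h1} with $\omega=1$ and \eqref{h0}.

For the third claim let $\omega$ be a translate of $n_{\pm,k}$ and $s=\pm1$. Then $|\omega|\les\sqrt A$ and $|\D_s\omega|\les\sqrt{Am}$. Integration in $y$ gives
\[
\|\omega\tilde h_l\|^2\les Am(\beta^2+Am^2|I|+Am)+Aam\les Aam .\qedhere
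\]
\end{proof}

This proves Lemma~\ref{K1}(ii). Next we improve the bound on $\beta$.

\begin{lem}\label{Lint}
We have $\|\partial_x|U_\pm|^2\|^2+\|\mu_+\mu_-\|^2\les a$ and $\beta^2\les\gamma^{1/3}a$.
\end{lem}

\begin{proof}
Suppose $\partial_tq_i+\partial_xJ_i=s_i$ for $i=1,2$. Differentiating $\iint_{x>y}q_1(x)q_2(y)$ gives
\begin{multline}\label{dc}
\Big|\iint(J_1q_2-J_2q_1)\Big|\le\sum_{\partial I}\|q_1\|_1\|q_2\|_1\\
+\int_I\big(\|s_1\|_1\|q_2\|_1+\|q_1\|_1\|s_2\|_1\big).
\end{multline}

The function $U=U_\pm$ satisfies $LU=\nu_\pm U+f$, where
\[
f=\sum_{|l\mp1/2|\le4d}\cR_l-\nu_\pm(U_\pm-V_\pm),\qquad\|f\|\les\sqrt a .
\]
Let $q=|U|^2$. We use \eqref{dc} with
\[
q_1=\im\bar UU_x,\quad J_1=2|U_x|^2-\hf q_{xx}+\nu_\pm q,\qquad q_2=q,\quad J_2=2q_1 .
\]
Here $s_1=\nu_\pm q_x+O(U^*f^*)$ and $s_2=O(U^*f^*)$, and the integral on the left is $\iint(q_x^2+\nu_\pm q^2)$. Since $\|q\|_4^2\les\|q\|_1\|q_x\|_2$ and $\|q\|_1\les A$,
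\[
\|q_x\|^2\les A^2+A\sqrt{A|I|}\,(\|q_x\|+\sqrt a).
\]
Therefore $\|q_x\|^2\les A^2/m\les a$.

Now let $|k|\le d$, $q_2=|n_{\pm,k}(\cdot+z)|^2$ and $J_2=\pm q_2$. The source $s_2$ is a translate of $\mp\re(\bar n_{\pm,k}P_k\rho_x)$. The difference $P_k\partial_x(\rho-|U_\pm|^2)$ involves only cells with $|j\mp\hf|>d$. It is bounded by $\sum_{|j-j'|\le2d}u_j^*(D\lr D^{-1}u_{j'})^*$. Hence
\[
\iint|s_2|\les\sqrt{A|I|}\,(\|q_x\|+\beta)\les\sqrt{Aa|I|}.
\]
Applying \eqref{dc} to two such densities with opposite signs gives $\|\nu_+\nu_-\|^2\les A^2+A\sqrt{Aa|I|}\les a$. The other cells of $\mu_+\mu_-$ contribute $O(Am\cdot A|I|)=O(a)$ by \eqref{pt}.

To bound $\beta$, keep this $q_2$ and take $q_1=|v|^2$, $J_1=2\im\bar vv_x$. Here $v=U_\mp$, or $v=u_j$ with $|j\mp\hf|>d$ and $|j\pm\hf|>3d$. The remaining cells in $\beta$ satisfy $u_j=P_jU_\mp$. With $\omega=e^{-ikx}n_{\pm,k}(\cdot+z)$,
\[
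2\int(J_1q_2-J_2q_1)=\lr{(2D\mp1)\omega v,\omega v}+\lr{(2D\mp1)\bar\omega v,\bar\omega v}.
\]
This has a fixed sign. Its modulus is $\gtrsim\lr j\|\omega v\|_2^2$, where $\lr j$ is read as $1$ for $v=U_\mp$.

For $v=U_\mp$ we have $\iint|s_1|\les\sqrt a\|u\|$, because $\nu_\mp$ is real. For $v=u_j$, the term $\cR_j$ contributes $O(\sqrt aM_j\|u_j\|)$ to $\iint|s_1|$. For boundedly many $j$ there is also the term $P_j(\nu_\pm V_\pm)$. It contributes $O(\beta\|u\|)$, on pairing $\nu_\pm$ with $u_j$. Dividing by $\lr j$ and summing,
\[
\beta^2\les Am+A\sqrt{am|I|}+m\sqrt{Aa|I|}\les\gamma^{1/3}a .\qedhere
\]
\end{proof}

For a weight of speed $s$, the mass of one cell obeys
\begin{equation}\label{flux}
\int\chi|u_j|^2\,\Big|_{t_0}^{t_1}=\int_I\lr{(2D-s)wu_j,wu_j}+2\im\iint\chi\bar u_j(nu)_j .
\end{equation}

\begin{lem}\label{LPhi}
We have $\sqrt{Am}\,\Phi\les a$. For any weight of speed $|s|\le1$,
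\begin{equation}\label{log}
\sum_{|j|\ge1}\|u_j\|_w^2\les m+\log\tfrac1m\,\sup_{|j|\ge1}\lr j\|u_j\|_w^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $|j|\ge1$, or let $|j|\le d$ and $s=\pm1$. Then \eqref{flux} gives
\[
\lr j\|u_j\|_w^2\les\sum_{\partial I}\|u_j\|_2^2+\sqrt aM_j\|u_j\|.
\]
Since $\lr j^{-3/8}g_j\in\ell^2$, summing over these $j$ yields
\[
\sum\lr j^{1/8}\|u_j\|_w^2\les m+\sqrt{am|I|}\les\sqrt{\gamma a/m}.
\]
Splitting the sum in \eqref{log} at $|j|=m^{-8}$ proves \eqref{log}.

Let $\Psi(y)=\|u\|_w^2$, where $w$ has speed $\pm1$, scale $1$ and center $y$. Then $\Phi\les\sup_{\pm,y}\Psi$. By \eqref{S}, $\Psi_y=\mp2\int w^2n_\pm\big|_{t_0}^{t_1}$, so $\|\Psi_y\|_2^2\les A$. Separating the cells $|j|\le d$, we see that $f=(\Psi-C\sqrt{\gamma a/m})_+$ satisfies $\|f\|_1\les A|I|$ for a suitable $C$. The inequality $\|f\|_\infty^3\les\|f\|_1\|f_y\|_2^2$ gives
\[
\Phi\les\sqrt{\gamma a/m}+(A/m)^{2/3}\les a/\sqrt{Am}.\qedhere
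\]
\end{proof}

In particular $\Phi\les\sqrt{a/m}\le\gamma^{1/2}$, and $|h_l|_{s,y}\les\sqrt{am}\,M_l$.

\section{Resonant triples}

We first bound the errors in Lemma~\ref{Lid}.

\begin{lem}\label{LMR}
Let $F$ be admissible. Assume one of the following:
\begin{itemize}
\item $\chi=1$ and $w=0$;
\item $w$ has speed $s\in\{0,1\}$ and scale $\ell\ge m^{-0.3}$, and $F$ is supported in a bounded number of unit intervals.
\end{itemize}
Then
\begin{multline*}
\int\chi\mathfrak e\,\Big|_{t_0}^{t_1}=\iint w^2\mathfrak j+\int_I\Big(\im\lr{nu,[F,\chi]u}+\cM(\nu_+,\nu_-)\Big)\\
+O\Big(a+\sqrt{Am}\iint w^2\varrho+\sqrt A\sum_\pm|s\mp1|\,\|\mu_\pm\|_w^2\Big).
\end{multline*}
\end{lem}

\begin{proof}
For nonnegative sequences $x,y$ we have
\begin{equation}\label{sum}
\sum_{l,j}\frac{\lr l^{1/2}x_l\,N_{l-j}\,y_j}{\lr{l-j}\lr{l+j}}\les\|x\|_{\ell^6}\|y\|_{\ell^2}.
\end{equation}
Indeed, any two of $l,j,l-j,l+j$ determine the others. By interpolation, the sum of a product of four sequences in these variables is bounded by the product of their $\ell^{p_i}$ norms when $\sum1/p_i\ge2$. Now use $\lr l^{1/2}\les\lr{l-j}^{1/2}+\lr{l+j}^{1/2}$, together with $\lr k^{-1/2}N_k\in\ell^p$ for $p>2$ and $\lr k^{-1}N_k\in\ell^p$ for $p>1$.

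\smallskip\noindent{\bf Step 1.} \emph{Cubic terms.}
By \eqref{symb}, \eqref{pt} and \eqref{sum}, $|\int\chi n_\pm\{B_\pm\}|\les\sqrt A\,m\les a$. In the same way the cells $|k|>d$ contribute $O(\sqrt{Am}\iint w^2\varrho)$ to $\iint w^2n_\pm\{B_\pm\}$.

Only boundedly many cells $k$ enter $[\chi,G_\pm]n_\pm$, and $|[\chi,G_\pm]f_k|\les\lr k^{-1}w^2f_k^*$. So the same bound holds for their contribution to $\int_I\cM$ when $|k|>d$, except for $n^0_{\pm,k}$ with $|k|\ge1$. For those terms write $\mp\hf\rho_x=\D_\pm n^1_\pm$ and integrate by parts. The endpoint terms are $O(Am)$. The remaining term vanishes if $s$ is the speed of $n_\pm$, and otherwise it is
\[
\les\ell^{-1}\lr k^{-1}\sqrt{Am}\iint w^2(n^0_{\pm,k})^*\les\ell^{-1}\sqrt{Am}\sqrt{am|I|}\les a .
\]

\smallskip\noindent{\bf Step 2.} \emph{The terms $n_\pm\{B_\pm\}'$.}
Expand in cells. Each term has an outer pair $(n_{\pm,k},u_j)$, and an inner pair $(n_{\pm',k'},u_{j'})$ which comes from the factor $(nu)_l$. If both pairs are good, the inner pairs add up to $\cR_l$. These terms total $O(a)$, by Lemma~\ref{Lorth}, \eqref{good} and \eqref{sum}.

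In all other terms $|l|\le1$, and there are three cases.
\begin{itemize}
\item If $|j'|\ge10$, the outer pair is bad and the inner pairs add up to $P_l\tilde h_l$. By Lemma~\ref{Lorth} these terms are $O(\sqrt{Aam}\sqrt{A|I|})=O(a)$.
\item If $|j|\ge10$, exchange the partners $u_j$ and $u_{j'}$. This makes both pairs good. The symbol is $O(j^{-2})$, so these terms total $O(a)$.
\item Boundedly many terms are left. Each is $O(a)$ if one of its two pairings consists of good pairs.
\end{itemize}
If neither pairing works, some factor forms a bad pair with both of its possible partners. By the convolution relation, $|k|,|k'|\le4d$, and $j,j'$ are within $4d$ of the same point $\pm\hf$. Up to $O(a)$ we may therefore replace $(n_+,n_-)$ by $(\mu_+,\mu_-)$, replace $u$ by $U_+$ or by $U_-$, and add the two results.

\smallskip\noindent{\bf Step 3.} \emph{The sonic terms.}
Consider $U_+$; the case of $U_-$ is the same with the signs exchanged. On the relevant frequencies $F=c_3\xi^3+c_2\xi^2+\cdots$, so
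\begin{equation}\label{poly}
B_\pm=\tfrac34c_3(\sigma\pm1)+c_2 .
\end{equation}
We have $\{1\}'=0$ and $\{\sigma\}'=-2n_x\rho$. With $\mu=\mu_++\mu_-$ and $q=|U_+|^2$, the remaining term is therefore
\[
-\tfrac32c_3\iint\chi\mu\mu_xq=\tfrac34c_3\iint\mu^2(w^2q+\chi q_x).
\]
The part with $w^2$ is $O(A\iint w^2\varrho)$. The part $\chi\mu_-^2q_x$ consists of good pairs. The part $\chi\mu_+\mu_-q_x$ is $O(a)$ by Lemma~\ref{Lint}.

In $\chi\mu_+^2q_x$ we replace $q_x$ by $\sum_{|k|\le4d}P_k\rho_x=-2\D_+\mu_+$. The two expressions agree on every cell term which cannot be arranged in good pairs, so the error is $O(\sum b_j^2)=O(a)$. Finally,
\[
\iint\chi\,\D_+\mu_+^3=O(A^{3/2})-(1-s)\iint w^2\mu_+^3,
\]
which is within the stated error.

\smallskip\noindent{\bf Step 4.} \emph{The term $\rho_x\{B\}$, where $B=B_+-B_-$.}
Let $Q$ be the quartic density in two pairs $\bar uu$, with variables $(\kappa,\sigma)$ and $(\kappa',\sigma')$, whose symbol is
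\[
\Gamma=\frac{B(\kappa,\sigma)-B(\kappa,\sigma')}{4(\sigma-\sigma')},\qquad|\Gamma|\les\frac{\lr\sigma^{-1}+\lr{\sigma'}^{-1}}{\lr\kappa\lr{\sigma-\sigma'}}\les\frac1{\lr\kappa\max(\lr\sigma,\lr{\sigma'})}.
\]
The derivatives of $\Gamma$ obey the same bounds. Thus $|Q|\les\varrho^2$ and $\int|Q|\les m^2\les a$.

Put $\theta=\kappa+\kappa'$; only $|\theta|\le\delta$ matters. After symmetrizing $\rho_x\{B\}$ in the two pairs, the symbol of $\partial_tQ-Q'-\hf\rho_x\{B\}$ is
\[
i\theta\sigma'\Gamma+\tfrac i4\theta B(\kappa,\sigma)+\tfrac i4\kappa\big(B(\kappa-\theta,\sigma')-B(\kappa,\sigma')\big).
\]
It is divisible by $\theta$, so this expression is an $x$-derivative. It contributes nothing if $\chi=1$. Otherwise the derivative falls on $\chi$, and the quotient symbol is
\[
\les\lr\kappa^{-1}\lr\sigma^{-1}+\lr\kappa^{-1}\lr{\sigma-\sigma'}^{-1}+\lr{\sigma'}^{-1}\mathbf 1_\Sigma(\kappa,\sigma').
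\]
Here $\Sigma$ is a neighborhood of the support of $B$. It is a bounded union of strips on which $\kappa$ or $\sigma'\pm\kappa$ is confined to a unit interval. Each of the three kernels is square summable in its two variables. By the Schwarz inequality the sum over cells is $O(\varrho^2)$. So the contribution is $O(\sqrt{Am}\iint w^2\varrho)$, as is that of $\chi_tQ$.

It remains to bound $\iint\chi Q'$. By \eqref{sum}, the part $\cR$ of $nu$ contributes
\[
O\big(\sqrt a\,\|u\|\sup\varrho\big)=O(a).
\]
For the part $\nu_\pm V_\pm$, \eqref{poly} shows that $\Gamma=0$ unless one of the other three cells has $|j\mp\hf|>d$. Pairing that cell with $\nu_\pm$ gives $O(\beta\|u\|\sup\varrho)=O(a)$.
\end{proof}

\begin{lem}\label{Len}
The first two terms of $\A$ are $O(a)$ on $I$.
\end{lem}

\begin{proof}
Use Lemma~\ref{LMR} with $\chi=1$ on $[t_0,t]$. If $F$ is even and nondecreasing in $|\xi|$, then $G_+=G_-\ge0$. We make two choices of such $F\ge0$.

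First take $F=\xi^2$ for $|\xi|\le3$, constant for $|\xi|\ge4$. Then $G_\pm=1$ for $|\kappa|\le5$. Next, for $J\ge1$, let $F$ rise from $0$ to $1$ on $J\le|\xi|\le J+1$. Then $G_\pm\gtrsim1/J$ near $|\kappa|=2J+1$.

In both cases $G_\pm$ is supported in boundedly many unit intervals. So $\int\mathfrak e\les a$ at time $t_0$, and hence at time $t$.
\end{proof}

From now on we have $\varrho\les\sqrt{am}$ and $|U_\pm|\les\sqrt a$, and $|n_{\pm,k}|\les\sqrt a$ for bounded $k$.

Call $j$ \emph{central} if $|j-\hf|\le2\delta$. Put $x_j=m$ if $j$ is within $d$ of $0$ or of $-1$, and $x_j=a$ otherwise. Let $\eta=D-\hf$.

\begin{lem}\label{Lsonic}
For weights of speed $1$ and scale $\ell=m^{-0.3}$, we have $\lr j\|u_j\|_w^2\les x_j$ for all noncentral $j$. Also $\|\eta U_+\|_w^2\les m^{1/2}$.
\end{lem}

\begin{proof}
Write $U=U_+$, so that $\|U\|_w\les1$. Set
\begin{gather*}
Y=\|\eta^2U\|_w^2+\|\mu_-\|_w^2,\qquad Z=\sqrt Y+\ell^{-2},\\
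X=Y+\sup_{j\ \rm noncentral}\lr j\|u_j\|_w^2+\sup_k\lr k^{-1}\|n_{-,k}\|_w^2 .
\end{gather*}
Integration by parts gives $\|\eta U\|_w^2+\ell^{-1}\|\eta U\|_w\les Z$.

Given $J\in\R$, take $F=(\xi-\hf)^3\psi^2$. We choose $\psi\ge0$ supported in boundedly many unit intervals, with
\[
\psi(\xi)=\psi(-1-\xi),\qquad|\psi^{(i)}|\les\lr\xi^{-3/2},\qquad\psi=1\ \text{ for }|\xi\mp\hf|\le\tfrac1{10},
\]
and $\psi\gtrsim\lr J^{-3/2}$ for $|\xi-J|\le2\delta$. Then
\[
G_-=-(3+\tfrac14\kappa^2)\,\psi\big(\tfrac{\kappa-1}2\big)^2,\qquad G_+=\tfrac14\kappa^2\ \text{ for }|\kappa|\le\tfrac15 .
\]

\emph{The flux.} Put $\eta_i=\xi_i-\hf$. The Langmuir symbol in $\mathfrak j$ differs from $2\eta_1^2\eta_2^2\psi(\xi_1)\psi(\xi_2)$ by $\kappa\cdot O(\lr{\xi_1})$. On the spectrum of $U$ the difference equals $\hf\kappa^2(\eta_1^2+3\eta_1\eta_2+\eta_2^2)$. Each factor $\kappa$ differentiates $w^2$ and gains $\ell^{-1}$. The wave $n_+$ has no flux in this frame. Hence
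\[
\iint w^2\mathfrak j=2\|\eta^2\psi(D)u\|_w^2+2\|\sqrt{-G_-}\,n_-\|_w^2+O(\ell^{-1}X+\ell^{-2}Z).
\]

\emph{The commutator.} We have $|[F,\chi]u_j|\les w^2u_j^*$. Since $[F,\chi]U=[\eta^3,\chi]U$, we also have $\|w^{-1}[F,\chi]U\|\les Z$. The three parts of $nu$ satisfy
\[
\|\cR_l\|_w\les\sqrt{a\lr l/\ell},\qquad\|\nu_+V_+\|_w\les\sqrt a,\qquad\|\nu_-V_-\|_w\les\sqrt{aX},
\]
and $\nu_+V_+$ interacts only with $U$. Thus
\[
\Big|\int_I\lr{nu,[F,\chi]u}\Big|\les\sqrt a\,Z+\sqrt{aX/\ell}+\sqrt a\,X .
\]

\emph{The term $\cM(\nu_+,\nu_-)$.} By \eqref{log}, replacing $u$ by $U$ costs $O(\sqrt a\,(m+X\log\frac1m))$. After this replacement, the terms with $\nu_-$ are
\[
O\big(\|\nu_-\|_w\|U\|_w\sup|U|\big)=O(\sqrt{aY}).
\]
In the term with $\nu_+$ we use $G_+=-\frac14\partial_x^2$ and move the derivative off $\nu_+$. With $q=|U|^2$, it is
\[
\les\sqrt a\iint w^2\big(|q_{xx}|+\ell^{-1}|q_x|\big)\les\sqrt a\,Z .
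\]

Lemma~\ref{LMR} and Lemma~\ref{LPhi} now give
\[
\|\eta^2\psi(D)u\|_w^2+\|\sqrt{-G_-}\,n_-\|_w^2\les\sup_t\Big|\int\chi\mathfrak e\Big|+a+\sqrt{aY}+m^{0.1}(m+X).
\]
The left side controls $Y$. It controls $\lr J\|u_J\|_w^2$ if $J$ is a noncentral index, and $\lr k^{-1}\|n_{-,k}\|_w^2$ if $k=2J+1$. By Lemma~\ref{Len}, $|\int\chi\mathfrak e|\les m$. Taking the supremum over $J$ gives $X\les m$.

If $J$ is not within $d$ of $0$ or $-1$, we may choose $\psi=0$ for $|\xi|\le d/2$. Then $|\int\chi\mathfrak e|\les a$, and the left side is $O(a)$ because $m^{1.1}\le a$. Finally $Z\les m^{1/2}$.
\end{proof}

\begin{lem}\label{Lsup}
The third term of $\A$ is $O(a)$ on $I$.
\end{lem}

\begin{proof}
Let $H(r)=\sup_{\pm,|k|>r}\|n^1_{\pm,k}\|_{L^\infty(I\times\R)}$, and let $H_0(r)$ be the same quantity at time $t_0$. Fix $r=4^{-i}d$ with $i\le24$, and put
\[
H'=H(r/4)+\sqrt{am},\qquad\mathcal E=\sqrt{am}+m^{1/40}(m+H').
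\]
We claim that
\begin{equation}\label{rec}
H(r)\le H_0(r)+C\Phi H(r)+C\mathcal E .
\end{equation}
By reflection in $x$ it suffices to treat $n_+$. Write $S_j=S_{1,j}$, $K_j=\sup_y|(nu)_j|_{1,y}$ and $\ell=m^{-0.3}$. Lemma~\ref{Lsonic} gives
\begin{equation}\label{crude}
\lr jS_j^2\les\ell m=m^{0.7}\ \text{ for noncentral }j,\qquad|\eta U_+|_{1,y}\les m^{0.1}.
\end{equation}

Call $j$ \emph{far} if $|j-\hf|\ge r/3$. The function $(nu)_j$ is $P_jh_j$ plus boundedly many terms $P_j(n_{k'}u_{j''})$ with $|k'|\le d$. If $j$ is far and $j''$ is central, then $|k'|>r/4$. Therefore
\[
K_j\les M_j(m^{0.85}+H')\ \text{ for far }j,\qquad K_j\les\sqrt a\ \text{ otherwise}.
\]
For far $j$, subtract the identities \eqref{flux} for the scales $1$ and $\ell$ with a common center. The difference of the two functions $\chi$ has $L^1$ norm $O(\ell)$. This gives $\lr jS_j^2\les x_j+\ell S_jK_j$, and hence $\lr jS_j^2\les x_j+\ell^2H'^2$. Together with \eqref{crude},
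\begin{equation}\label{far}
\lr jS_j^2\les x_j+m^{1/20}H'\qquad\text{for far }j .
\end{equation}

Let $|k|>r$. We integrate $\D_+n^1_{+,k}=-\hf\sum P_k\partial_x(u_j\bar u_{j'})$ along a characteristic.

\smallskip\noindent{\bf Case 1.} $|j+j'-1|\le3\delta$.
There are boundedly many such pairs. Both indices are far, $\lr j\approx\lr{j'}\approx\lr k$, and $x_jx_{j'}\le am$. By \eqref{far} the contribution is $\les\lr kS_jS_{j'}\les\mathcal E$.

\smallskip\noindent{\bf Case 2.} $|j+j'-1|>3\delta$.
By \eqref{calc},
\[
\partial_x\{p\}=-\D_+\{p/(\sigma-1)\}+\{p/(\sigma-1)\}'.
\]
The endpoint terms add up to $O(\sup\varrho)=O(\sqrt{am})$. Up to conjugation, a cubic term is bilinear in $(nu)_j$ and $u_{j'}$, where $\big||j-j'|-|k|\big|\le3\delta$. It is $O(\lr{j+j'}^{-1}K_jS_{j'})$.

\noindent{\bf Case 2a.} $j$ is far and $j'$ is noncentral.
We have
\[
\lr j^{1/2}\lr{j+j'}^{-1}\lr{j'}^{-1/2}\les\lr{j+j'}^{-1}+\lr{j'}^{-1},
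\]
and $g\in\ell^6$. So these terms add up to $O(m^{0.35}(m^{0.85}+H'))=O(\mathcal E)$.

\noindent{\bf Case 2b.} $j$ is not far.
Then $j'$ is far, and the contribution is $O(\sqrt a\,S_{j'})=O(\mathcal E)$ by \eqref{far}.

\noindent{\bf Case 2c.} $j'$ is central.
Then $|j-\hf|\ge r-5\delta$. The part $P_jh_j$ of $(nu)_j$ contributes $O(\sqrt{am})$. Consider a term $P_j(n_{k'}u_{j''})$ with $|k'|\le d$. If $|k'|\le r/4$, then $j''$ is far and we get $O(\sqrt aS_{j''})=O(\mathcal E)$. If $|k'|>r/4$ and $j''$ is noncentral, we get $O(m^{0.35}H')$.

There remains the case where $j'$ and $j''$ are both central. The trilinear symbol contains the factor $p_k(\zeta+\xi''-\xi')$, where $\zeta$ is the frequency of $n$. Write this factor as $p_k(\zeta)$ plus $\xi''-\xi'$ times a smooth symbol. In the first part $P_k$ acts on $n$, which gives $O(\Phi(H(r)+\sqrt{am}))$. In the second part $\eta$ acts on $u_{j'}$ or on $u_{j''}$, which gives $O(m^{0.1}H')$ by \eqref{crude}.

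\smallskip
This proves \eqref{rec}. Since $\Phi\les\gamma^{1/2}$, the term $C\Phi H(r)$ can be absorbed. Let $\mathbf H=\max_{i\le25}m^{i/50}H(4^{-i}d)$. The term $i=25$ is $O(\sqrt{am})$ by Lemma~\ref{Len}. So \eqref{rec} gives $\mathbf H\les\sqrt{am}+m^{1/200}\mathbf H$, and hence $\mathbf H^2\les am$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{K1}]
We have shown $\A\les a$ and $\beta^2\les\gamma^{1/3}a$. By \eqref{crude} and reflection, $\lr jS_{s,j}^2\les\Phi+m^{0.7}$. For small $\gamma$ these improve \eqref{boot}. So \eqref{boot} holds on $I$, and (i) and (ii) follow.

For (iii) let $w$ have speed $0$ and scale $1/m$. Put $\alpha=\sqrt{am}$ and $X=\sup_{|j|\ge1}\lr j\|u_j\|_w^2$. Since $w^2\les m$,
\[
\iint w^2\varrho\les\gamma,\qquad\|\varrho\|_w^2\les\alpha,\qquad\lr k^{-1}\|n_{\pm,k}\|_w^2\les a/m .
\]
Take $F=\xi\psi^2$, where $\psi$ is even and supported in boundedly many unit intervals. We require $|\psi^{(i)}|\les\lr\xi^{-1/2}$, $\psi=1$ on $[-20,20]$, and $\psi\gtrsim\lr J^{-1/2}$ near a given $J$. Then $G_+=-G_-\ge0$ and $G_+=1$ on $[-30,30]$. Also $|\int\chi\mathfrak e|\les\alpha$.

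The Langmuir symbol in $\mathfrak j$ differs from $2\xi_1\xi_2\psi(\xi_1)\psi(\xi_2)$ by a symmetric function which vanishes on the diagonal. The difference is therefore $\kappa^2O(\lr{\xi_1})$. In the sound terms, commuting $w$ with $G_\pm$ or with $P_k$ costs $O(m\cdot a/m)$. Hence, for some $c>0$,
\[
\iint w^2\mathfrak j\ge2\|\partial_x\psi(D)u\|_w^2+c\sum_{\pm,\,|k|\le10}\|n_{\pm,k}\|_w^2-C(a+m^2X).
\]

The part $\cR$ of $nu$ contributes $O(\alpha(1+\sqrt X))$ to $\int_I\lr{nu,[F,\chi]u}$. The parts $\nu_\pm V_\pm$, and also $\cM(\nu_+,\nu_-)$, contribute $O(\sum_\pm\|\nu_\pm\|_w\|\varrho\|_w)$. We insert these bounds in Lemma~\ref{LMR}, absorb the terms containing $\nu_\pm$ and $\mu_\pm$, and take the supremum over $J$. This gives the second estimate in (iii). The first follows from \eqref{log}.
\end{proof}

\section{Langmuir wave vs Langmuir wave}

Here we prove Lemma~\ref{K2}. For dyadic $M$, let $Z_{<M}$ be a smooth frequency projection whose symbol is $1$ for $|\xi|\le M/2$ and $0$ for $|\xi|\ge M$. Put $\Delta_MZ=Z_{<2M}-Z_{<M}$ and
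\[
\cN_M(Z)=(2|Z|^2-Z_{<M}\bar Z)Z_{<M}=|Z|^2Z-(Z-Z_{<M})^2\bar Z .
\]
Let $Q_\Lambda$ be a smooth projection to $|\tau+\xi^2|\gtrsim\Lambda$. Define
\begin{align*}
\|\psi\|_\X&=\|(\lr\xi+\lr{\tau+\xi^2}^{2/3})\widehat\psi\|_{L^2},\\
\|\psi\|_*&=\|\psi\|_{L^4L^\infty}+\sup_{\Lambda\ge1}\Lambda^{1/3}\|Q_\Lambda\psi\|_{L^2L^\infty}.
\end{align*}
Since $\|f\|_\infty^2\le2\|f\|_2\|f_x\|_2$, we have $\|\psi\|_*\les\|\psi\|_\X$.

The operator $Q_\Lambda L^{-1}$ is convolution in time with $k(\Lambda t)e^{it\partial_x^2}$, where $k$ is bounded and decays rapidly. The dispersive estimate gives
\begin{equation}\label{disp}
\|Q_\Lambda L^{-1}f\|_{L^pL^\infty}\les\Lambda^{-1/2}\|f\|_{L^pL^1}.
\end{equation}

\begin{lem}\label{Ltri}
Suppose $\|Z\|_{L^2L^2\cap L^\infty L^2}\les1$ and $LZ=N+f$, where $\|N\|_{\X'}\le Y$ and $f\in L^1_{t,x}$. If $M$ is large and $\psi$ has spatial spectrum in $|\xi|\le M/8$, then
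\begin{equation}\label{nr}
\Big|\iint(|Z|^2Z-\cN_M(Z))\bar\psi\Big|\les M^{-1/6}(1+Y)\|\psi\|_*+M^{-1}\|f\|_{L^1}\|\psi\|_{L^\infty}.
\end{equation}
Moreover $\||Z|^2Z\|_{\X'}\les M^{1/2}+M^{-1/6}Y+\|f\|_{L^1}$.
\end{lem}

\begin{proof}
Decompose $(Z-Z_{<M})^2\bar Z$ into terms $Z_1\bar Z_2Z_3$, where $Z_1=\Delta_{K_1}Z$, $Z_3=\Delta_{K_3}Z$ and $K_1\ge K_3\ge M$. The factor $Z_2$ may be restricted to frequencies $\les K_1$, and to frequencies $\approx K_1$ if $K_1\gg K_3$.

The resonance function $2(\xi_1-\xi)(\xi_3-\xi)$ has size $K_1K_3$. So, with $\Lambda=cK_1K_3$, the integral vanishes when all four factors carry $1-Q_\Lambda$. We telescope, treating $\psi$ last.

If $Q_\Lambda$ falls on $\psi$, Bernstein's inequality for $Z_3$ gives $K_3^{1/2}\Lambda^{-1/3}\|\psi\|_*$.

If it falls on $Z_i$, write $Q_\Lambda Z=Q_\Lambda L^{-1}(N+f)$. By \eqref{disp}, $f$ contributes $\Lambda^{-1/2}\|f\|_{L^1}\|\psi\|_{L^\infty}$. The part coming from $N$ has $L^2_{t,x}$ norm
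\[
\les(K_3^{-1}+\Lambda^{-1/3})\|N_i\|_{\X'},
\]
where $N_i$ is the corresponding frequency piece of $N$. For $i=3$, the factor $K_3^{-1}$ improves to $K_1^{-1}$. We use H\"older's inequality with $\psi\in L^4L^\infty$, one further factor in $L^4L^2$, and Bernstein's inequality for $Z_3$.

The term $K_3^{-1}$ does not decay in $K_1$. We sum it over $K_1\gg K_3$ by the Schwarz inequality at fixed time. This is possible because $\|(1-Q_\Lambda)\Delta_KZ(t)\|_2$ is dominated by the maximal function of $\|\Delta_KZ(\cdot)\|_2$, and so belongs to $L^4_t\ell^2_K$ by the Fefferman--Stein inequality. The other terms are summed using $\sum K_3^{1/2}(K_1K_3)^{-1/3}\les M^{-1/6}$. This proves \eqref{nr}.

For the last claim write $\psi=\psi_{<M}+\sum_{K\ge M}\Delta_K\psi$, and apply \eqref{nr} with $16M$ and $16K$ in place of $M$. The terms $\cN$ are bounded using
\begin{gather*}
\|\cN_K(Z)\|_1\les\|Z\|_2^2\|Z_{<K}\|_\infty,\\
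\sum_KK^{-1}\|Z_{<K}\|_\infty^2\les1,\qquad\sum_KK\|\Delta_K\psi\|_\infty^2\les\|\psi\|_{H^1}^2 .
\end{gather*}
The terms with $f$ are summable since $\|\psi_{<K}\|_{L^\infty}\les K^{1/2}\|\psi\|_\X$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{K2}]
\noindent{\bf Step 1.} \emph{A local bound.}
Let $J\subset[0,T]$ be an interval and $R\ge1$. Let $\omega_y=\omega((x-y)/R)$, where $\omega\in C_0^\infty$ equals $1$ on $[-1,1]$. Put
\[
Z^y=\mathbf 1_J\omega_yW^\lambda,\qquad Y=\sup_y\|\mathbf 1_J\omega_y|W^\lambda|^2W^\lambda\|_{\X'}<\infty .
\]
The space $\X'$ contains $L^2H^{-1}$ and Dirac masses in time with values in $L^2$. So for $\lambda$ large, depending on $R$, the function $LZ^y$ is the sum of a term of size $O(1+Y)$ in $\X'$ and a term of size $o(1)$ in $L^1$.

The cutoff $\omega_y$ is a combination of boundedly many $\omega_{y'}^3$, with coefficients smooth at scale $R$. These coefficients are uniformly bounded multipliers on $\X$. Hence
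\[
Y\les\sup_y\||Z^y|^2Z^y\|_{\X'}\les M^{1/2}+M^{-1/6}Y .
\]
Fixing a large $M$ gives $Y\les1$, uniformly in $R$ and $J$.

Write $(W,\psi)_J=i\lr{W,\psi}\big|_{\partial J}+\int_J\lr{W,L\psi}$ for the weak form of $LW$. Let $\psi\in L^\infty L^2$ be $C^1$ in time on $J$, with spectrum in $|\xi|\le M/8$. The equation for $\omega_0^3W^\lambda$ and \eqref{nr} give
\begin{equation}\label{wk}
\Big|(\omega_0^3W^\lambda,\psi)_J+\int_J\lr{\cN_M(Z^0),\psi}\Big|\le CM^{-1/6}\|\psi\|_*+\frac{C_\psi}R+o(1)
\end{equation}
as $\lambda\to\infty$.

\smallskip\noindent{\bf Step 2.} \emph{The weak limit.}
Take $\psi=\mathbf 1_J\varphi(x)$, with $\widehat\varphi\in C_0^\infty$. By \eqref{wk}, the increment of $\lr{W^\lambda,\varphi}$ over $J$ is
\[
O_\varphi(M^{1/2}|J|+M^{-1/6}+R^{-1})+o(1).
\]
So along a subsequence $W^\lambda(t)\rightharpoonup W(t)$ in $L^2$, uniformly in $t$. We may also assume that $|W^\lambda|^2$ converges weak-$*$ to a bounded family of finite measures $\bar\rho(t)$.

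The functions $Z^0_{<M}$ converge strongly in $C(J;H^1)$. Letting $\lambda\to\infty$ and then $R\to\infty$ in \eqref{wk}, we get
\begin{equation}\label{lim}
\Big|(W,\psi)_J+\int_J\lr{\cN_M,\psi}\Big|\les M^{-1/6}\|\psi\|_*,
\end{equation}
where $\cN_M=(2\bar\rho-W_{<M}\overline W)W_{<M}$.

\smallskip\noindent{\bf Step 3.} \emph{A Strichartz bound for the limit.}
Let $S(K)=\|W_{<K}\|_{L^2(J;L^\infty)}$, so that $S(K)\les K^{1/2}$. Take $H\in C_0^\infty(J\times\R)$ with $\|H\|_{L^2L^1}=1$. Let $\psi$ solve $L\psi=H_{<K}$ and vanish after $J$. The Strichartz estimates, \eqref{disp} and the dispersive estimate give
\[
\|\psi\|_{L^\infty L^2}+\|\psi\|_*\les1,\qquad\|\psi\|_{L^2(J;L^\infty)}\les|J|^{1/2}.
\]
By \eqref{lim} with $M=8K$ and duality,
\[
S(K)\le C+C|J|^{1/2}S(8K).
\]
If $C|J|^{1/2}\le\frac14$, iteration shows that $S(K)$ is bounded. Thus $W\in L^2([0,T];L^\infty)$.

\smallskip\noindent{\bf Step 4.} \emph{No mass is lost.}
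Now $\cN_M$ is bounded in $L^2_t$ with values in the finite measures. By \eqref{lim}, $LW$ lies in the same space. Duhamel's formula then shows that $W(t)$ is bounded and continuous for almost every $t$. By dominated convergence,
\[
LW=-(2\bar\rho-|W|^2)W .
\]
The potential is real. Computing $\frac d{dt}\|W_{<M}\|_2^2$ and letting $M\to\infty$, we obtain $\|W(t)\|_2=\|E_0\|_2$.

Hence $W\in C([0,T];L^2)$. The hypothesis on the norms turns the uniform weak convergence into convergence in $C([0,T];L^2)$. In particular $\bar\rho=|W|^2$, so $W$ solves \eqref{NLS}. Since $|W|^2W\in L^2L^1$, we have $W\in L^4L^\infty$. By uniqueness $W=E$, and the whole family converges.
\end{proof}

\section{4th order waves vs sound wave}

\begin{proof}[Proof of Lemma \ref{K3}]
We may assume that the Fourier transforms are nonnegative. Let $k=\xi_1-\xi_2$ be the frequency of $n$. Let $\Lambda_1\ge\Lambda_2\ge\Lambda_3\ge1$ be the three modulation weights in decreasing order. Then $\Lambda_1\gtrsim|\Omega|$, where
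\[
\Omega=\phi_\varepsilon(\xi_1)-\phi_\varepsilon(\xi_2)\mp\omega_\varepsilon(k)=k\Big((\xi_1+\xi_2)\big(1+\varepsilon^2(\xi_1^2+\xi_2^2)\big)\mp\lr{\varepsilon k}\Big).
\]
We must bound the trilinear form on $L^2$ with kernel
\[
\lr k^{1/2}(\Lambda_1\Lambda_2\Lambda_3)^{-0.45}\le\lr k^{1/2}\Lambda_1^{-1/4}(\Lambda_2\Lambda_3)^{-0.55}.
\]

\noindent{\bf Case 1.} $\Lambda_1\gtrsim\lr k^2$.
The kernel is $\les(\Lambda_2\Lambda_3)^{-0.55}$. Put the factor with the largest modulation in $L^2L^2$. Of the other two, put one Langmuir wave in $L^4L^\infty$ and the remaining factor in $L^4L^2$. The embedding $X^{0.55}\subset L^4L^\infty$ is uniform in $\varepsilon$, because $\phi_\varepsilon''\ge2$ gives a uniform dispersive estimate by van der Corput's lemma.

\smallskip\noindent{\bf Case 2.} $\Lambda_1\ll\lr k^2$.
Then $|k|\gg1$ and $|\xi_1+\xi_2|\ll|k|$. So $\phi_\varepsilon'(\xi_1)$ and $\phi_\varepsilon'(\xi_2)$ have opposite signs and size $|k|\lr{\varepsilon k}^2$, whereas $|\omega_\varepsilon'(k)|\les\lr{\varepsilon k}$. If any one of the three frequencies is fixed, $\Omega$ is therefore monotone in the remaining variable $\xi$, with derivative $\gtrsim|k|$ in modulus.

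Fix the variables of the factor with the largest modulation, and apply the Schwarz inequality as in~\cite{GTV,JLS}. After integration in the time frequency, the square of the norm of the form is bounded by
\[
\sup_{\tau}\int\frac{|k|\,d\xi}{\lr{\tau-\Omega}^{1.1}}\les1 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{AA} H. Added and S. Added, \emph{Equations of Langmuir turbulence and nonlinear Schr\"odinger equation: smoothness and approximation}, J. Funct. Anal. 79 (1988).
\bibitem{CFW} T.-J. Chen, Y.-F. Fang and K.-H. Wang, \emph{Low regularity global well-posedness for the quantum Zakharov system in 1D}, Taiwanese J. Math. 21 (2017).
\bibitem{CHT} J. Colliander, J. Holmer and N. Tzirakis, \emph{Low regularity global well-posedness for the Zakharov and Klein--Gordon--Schr\"odinger systems}, Trans. Amer. Math. Soc. 360 (2008).
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Sharp global well-posedness for KdV and modified KdV on $\R$ and $\mathbb T$}, J. Amer. Math. Soc. 16 (2003).
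\bibitem{FKSW} Y.-F. Fang, H.-W. Kuo, H.-W. Shih and K.-H. Wang, \emph{Semi-classical limit for the quantum Zakharov system}, Taiwanese J. Math. 23 (2019).
\bibitem{GTV} J. Ginibre, Y. Tsutsumi and G. Velo, \emph{On the Cauchy problem for the Zakharov system}, J. Funct. Anal. 151 (1997).
\bibitem{GZG} Y. Guo, J. Zhang and B. Guo, \emph{Global well-posedness and the classical limit of the solution for the quantum Zakharov system}, Z. Angew. Math. Phys. 64 (2013).
\bibitem{Ho} J. Holmer, \emph{Local ill-posedness of the 1D Zakharov system}, Electron. J. Differential Equations (2007).
\bibitem{IT} M. Ifrim and D. Tataru, \emph{Global solutions for 1D cubic defocusing dispersive equations: Part I}, Forum Math. Pi 11 (2023).
\bibitem{JSW} R. Jia, J. Shen and Y. Wu, \emph{The subsonic limit of the 3D Zakharov system}, arXiv:2607.12685.
\bibitem{JLS} J.-C. Jiang, C.-K. Lin and S. Shao, \emph{On one dimensional quantum Zakharov system}, arXiv:1412.2882.
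\bibitem{KPV} C. Kenig, G. Ponce and L. Vega, \emph{On the Zakharov and Zakharov--Schulman systems}, J. Funct. Anal. 127 (1995).
\bibitem{KT} H. Koch and D. Tataru, \emph{Energy and local energy bounds for the 1-d cubic NLS equation in $H^{-1/4}$}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012).
\bibitem{MR} J. M. Manley and H. E. Rowe, \emph{Some general properties of nonlinear elements. Part I}, Proc. IRE 44 (1956).
\bibitem{MN1} N. Masmoudi and K. Nakanishi, \emph{From the Klein--Gordon--Zakharov system to the nonlinear Schr\"odinger equation}, J. Hyperbolic Differ. Equ. 2 (2005).
\bibitem{MN2} N. Masmoudi and K. Nakanishi, \emph{Energy convergence for singular limits of Zakharov type systems}, Invent. Math. 172 (2008).
\bibitem{MV} L. Molinet and S. Vento, \emph{Improvement of the energy method for strongly nonresonant dispersive equations and applications}, Anal. PDE 8 (2015).
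\bibitem{OT} T. Ozawa and Y. Tsutsumi, \emph{The nonlinear Schr\"odinger limit and the initial layer of the Zakharov equations}, Differential Integral Equations 5 (1992).
\bibitem{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).
\bibitem{SW} S. Schochet and M. Weinstein, \emph{The nonlinear Schr\"odinger limit of the Zakharov equations governing Langmuir turbulence}, Comm. Math. Phys. 106 (1986).
\bibitem{Ts} Y. Tsutsumi, \emph{$L^2$-solutions for nonlinear Schr\"odinger equations and nonlinear groups}, Funkcial. Ekvac. 30 (1987).
\bibitem{YO} N. Yajima and M. Oikawa, \emph{Formation and interaction of sonic-Langmuir solitons}, Progr. Theoret. Phys. 56 (1976).
\bibitem{Za} V. E. Zakharov, \emph{Collapse of Langmuir waves}, Sov. Phys. JETP 35 (1972).
\end{thebibliography}

\end{document}
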